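\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mir}{mir}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Gamma integral structures of invertible Landau--Ginzburg orbifolds}
\author{Claude}
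\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an invertible polynomial and let $G$ be any group of diagonal symmetries of $W$. Equivariant $K$-theory and the Gamma class define a lattice in the state space of $(W,G)$. We prove that an explicit mirror map with rational coefficients carries this lattice onto the Gamma lattice of the Berglund--H\"ubsch--Henningson dual $(W^t,G^t)$. For trivial $G$, this identifies the Milnor lattice of every invertible polynomial with the Gamma integral structure of its mirror, as was known for ADE singularities and for chains. For general $G$, the result covers all sectors, including the broad and the twisted ones.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf Background and motivation.} The Gauss--Manin system of a singularity contains a lattice which comes from Lefschetz thimbles. Iritani~\cite{Iri} and Katzarkov--Kontsevich--Pantev~\cite{KKP} proposed that the mirror of such a lattice is $K$-theory, embedded in cohomology by the Chern character times the Gamma class. Chiodo--Iritani--Ruan~\cite{CIR} introduced the corresponding Gamma integral structure for Landau--Ginzburg orbifolds.

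For an invertible polynomial $W$, the prediction is that the mirror map takes the Milnor lattice of $W$ to the Gamma lattice of the transpose $W^t$ with its maximal symmetry group. Milanov--Zha~\cite{MZ} proved this for ADE singularities, using relative equivariant $K$-theory. Otani--Takahashi~\cite{OT} proved it for polynomials of chain type, using an exceptional collection of matrix factorizations. For Calabi--Yau hypersurfaces in Gorenstein weighted projective spaces, the narrow part of the Gamma lattice is compared with the mirror lattice in~\cite{CIR}. To our knowledge, the prediction has remained open for loop type, and no comparison of the full Gamma lattices has been made for general dual pairs $(W,G)$, $(W^t,G^t)$.

\medskip
\paragraph{\bf The main result.} Let $\cH(W,G)=\bigoplus_{g\in G}\big(\Jac(W_g)\,dx\big)^G$ be the state space. It receives a map
\[
\Psi=\sum_{g\in G}\hG(g)\ch_g:\; K^*_G\big(\C^N,\{\re W>0\}\big)\longrightarrow \cH(W,G),
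\]
whose image we call the Gamma lattice. In Theorem~\ref{thm:main} we prove, for every invertible $W$ and every diagonal $G$, that the mirror map
\[
\mir:\cH(W,G)\longrightarrow \cH(W^t,G^t)
\]
identifies the two Gamma lattices. The map $\mir$ is defined in Equation~\eqref{eq:mir} and written out in monomials in Lemma~\ref{lem:explicit}. It is the map of Kreuzer and Krawitz~\cite{Kre,Kra}, which exchanges monomials with group elements, except for explicit rational factors and an extra term on loops of even length. For trivial $G$, these corrections are the Chern characters of Koszul factorizations, as in the mirror map of He--Polishchuk--Shen--Vaintrob~\cite{HPSV}.

When $G$ is trivial, the Gamma lattice of $(W,G)$ is the Milnor lattice, so the prediction above holds for all invertible polynomials (Corollary~\ref{cor:milnor}). As in~\cite{MZ,OT}, these are statements about lattices in state spaces. We do not study the compatibility of $\mir$ with products or with higher correlators.

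\medskip
\paragraph{\bf Outline of the proof.} The argument has three steps, carried out in Sections~\ref{sec:periods}, \ref{sec:fourier} and~\ref{sec:comparison} respectively.
\begin{itemize}
\item[1.] We attach an explicit cycle to each standard monomial and compute its periods.
\item[2.] We cut the two $K$-groups into pieces indexed by sets of monomials. Corresponding pieces are dual orbifold tori, and one Poincar\'e bundle transforms all of them at once.
\item[3.] The transform exchanges sectors with characters of the maximal symmetry group. A sector and a character determine a standard monomial, up to a two-fold choice on each even loop. The transform is therefore determined by its values on the cycles of Step 1.
\end{itemize}
The $K$-theoretic T-duality used in Step 2 is a standard tool, see Hori~\cite{Hor}. Its use for mirror pairs is discussed by Treumann~\cite{Tre}. The duality between the torus strata of $W$ and of $W^t$ was found, at the level of Burnside rings, by Ebeling--Gusein-Zade~\cite{EG}. Related skeleta appear in the work of Gammage~\cite{Gam}.

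\medskip
\paragraph{\bf Conventions.} We write $[N]=\{1,\dots,N\}$ and $\e(s)=\exp(\tpi\, s)$, applied to vectors coordinatewise. For $S\subset[N]$, the coordinate subspace of $\C^N$ indexed by $S$ is $\C^S$, and $S^c=[N]\setminus S$. Cohomology has complex coefficients unless stated otherwise. All $K$-theory is topological and $\Z/2\Z$-graded. The Thom class of a complex normal bundle is the Koszul complex of its dual. The symbol $\pm$ denotes an orientation sign which depends only on $W$ and on the subsets of $[N]$ involved.

\section{Gamma lattices and the mirror map}\label{sec:lattices}

In this section we define the two lattices and state the main theorem.

\medskip
\paragraph{\bf Invertible polynomials.} Following the classification in~\cite{KS}, an invertible polynomial on $V=\C^N$ is a sum, in disjoint sets of variables, of chains and loops
\[
x_1^{a_1}+x_1x_2^{a_2}+\cdots+x_{n-1}x_n^{a_n},\qquad
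x_nx_1^{a_1}+x_1x_2^{a_2}+\cdots+x_{n-1}x_n^{a_n},
\]
with all $a_j\geq 2$. Fermat polynomials are the chains with $n=1$, and loops have $n\ge2$. Write
\[
W=\sum_{j=1}^N m_j,\qquad m_j=x_{j^-}x_j^{a_j}=\prod_i x_i^{E_{ji}}.
\]
Here $j^-$ is the predecessor of $j$, and the factor $x_{j^-}$ is absent at the start of a chain. We write $j^+$ for the successor. For $S\subset [N]$, let $D_S>0$ be the principal minor of $E$ indexed by $S$, with $D_\emptyset=1$.

The transpose~\cite{BH} is $W^t=\sum_i m_i^t$ on $V^t=\C^N$, where $m_i^t=\prod_j y_j^{E_{ji}}$. It has the same form after reversing the order of the variables. The maximal diagonal symmetry groups are
\[
G_W=\{\e(\lambda)\mid E\lambda\in\Z^N\},\qquad G_{W^t}=\{\e(\mu)\mid E^\top\mu\in\Z^N\}.
\]
They have order $D_{[N]}$ and are dual under $\langle \e(\lambda),\e(\mu)\rangle=\e(\mu^\top E\lambda)$. Fix any subgroup $G\subset G_W$, and let $G^t\subset G_{W^t}$ be its annihilator~\cite{BHe,Kra}.

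Write $g\in G_W$ as $\e(\theta)$ with $\theta\in[0,1)^N$. Put $I=\{i\mid\theta_i\neq0\}$ and $S=I^c$, so that $V^g=\C^S$. If $g$ fixes $x_j$, then it fixes $x_{j^-}$. Thus $S$ meets each chain in an initial segment, and it either contains or misses each loop. In particular $W_g:=W|_{V^g}=\sum_{j\in S}m_j$ is invertible, and $D_{[N]}=D_SD_I$.

\medskip
\paragraph{\bf The standard basis.} We index the usual monomial basis of $\Jac(W_g)$ by writing each monomial as a product of fractional powers of the $m_j$.

\begin{Definition}
A \emph{label} of $g$ is a vector $\alpha\in[0,1]^N$, supported in $S$, such that $\nu:=E^\top\alpha$ is integral and the following hold.
\begin{itemize}
\item[L1.] On the part of a chain which lies in $S$, it has the form $(\alpha_1,\dots,\alpha_k,0,1,\dots,0,1)$ with $0<\alpha_i<1$ for $i\leq k$. Either of the two parts may be empty.
\item[L2.] On a loop in $S$, either all entries lie in $(0,1)$, or they alternate between $0$ and $1$.
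\end{itemize}
We put $\omega_\alpha=x^\nu\bigwedge_{i\in S}dx_i/x_i$.
\end{Definition}

\begin{Lemma}\label{lem:basis}
The forms $\omega_\alpha$ are a basis of $\Jac(W_g)\,dx$. The group $G_W$ acts on $\omega_\alpha$ by the character $\langle-,h\rangle$, where $h=\e(\alpha)\in G_{W^t}$. Two labels of $g$ with the same $h$ differ only by exchanging $0$ and $1$ on some loops of even length.
\end{Lemma}

\begin{proof}
Recall the standard basis $\{x^rdx\}$ from~\cite{Kre,Kra,HLSW}. For a loop, $r$ runs over the box $0\le r_i<a_i$. For a chain of length $n$, it runs over the elements of the box of the form $(r_1,\dots,r_k,0,a_{k+2}-1,\dots,0,a_n-1)$ with $k=0$ or $r_k\leq a_k-2$. For a sum one takes products.

The exponent of $\omega_\alpha$ is given by $r_i+1=a_i\alpha_i+\alpha_{i^+}$, where a missing term is zero. For a chain, solving these equations from right to left gives a bijection between labels and standard exponents. For a loop of length $n$, the map $\alpha\mapsto r$ is injective and lands in the box. The labels in $(0,1)^n$ correspond to the non-identity elements of a group of order $\prod a_i-(-1)^n$, and there are two further labels when $n$ is even. So there are $\prod a_i$ labels, and they fill the box.

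Finally, $\e(\lambda)$ scales $\omega_\alpha$ by $\e(\alpha^\top E\lambda)$. The element $h$ determines the non-integral entries of $\alpha$, which gives the last claim.
\end{proof}

Thus the state space
\[
\cH(W,G)=\bigoplus_{g\in G}\big(\Jac(W_g)\,dx\big)^G\,\bone_g
\]
has the basis $\omega_\alpha\bone_g$, where $g\in G$ and $\alpha$ is a label of $g$ with $\e(\alpha)\in G^t$.

\medskip
\paragraph{\bf The Gamma lattice.} The cohomology of the pair $(V^g,\{\re W>0\})$ is concentrated in degree $|S|$. As usual, oscillatory integrals identify it with $\Jac(W_g)\,dx$:
\begin{equation}\label{eq:derham}
\omega_\alpha\longmapsto\Big(\tau\mapsto\int_\tau e^{-W}\omega_\alpha\Big).
\end{equation}
In general such an identification depends on a splitting of the Brieskorn lattice. Here the choice is canonical. Tu~\cite[Section 3]{Tu} shows that, for an invertible polynomial, distinct graded pieces of the Jacobian module share no character of the maximal symmetry group. Hence there is exactly one graded equivariant splitting, and it is the one given by the $\omega_\alpha$.

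Put $K^*(W,G)=K_G^*(V,\{\re W>0\})$. For $g\in G$, the character $\ch_g$ restricts a class to $V^g$ and sums the Chern characters of its $g$-eigenbundles, weighted by the eigenvalues. For any finite $G$-CW pair, the sum of the $\ch_g$ is an isomorphism from $K_G^*\otimes\C$ to the sum of the $G$-invariant cohomologies of the fixed loci~\cite{AS}. Define
\begin{equation}\label{eq:gamma}
\hG(g)=\prod_{i\in I}\frac{\e(\theta_i/2)\,\Gamma(1-\theta_i)}{\tpi}=\prod_{i\in I}\frac{1}{\Gamma(\theta_i)\,(1-\e(-\theta_i))}.
\end{equation}
The two expressions agree by the reflection formula. This is the usual Gamma class $\prod\Gamma(1-\theta_i)$, normalized by a power of $\tpi$ and by the phase $\e(\mathrm{age}(g)/2)$.

\begin{Definition}
The \emph{Gamma lattice} of $(W,G)$ is the image of
\[
\Psi=\sum_{g\in G}\hG(g)\ch_g:\;K^*(W,G)\longrightarrow\cH(W,G).
\]
We write $\Psi^t$ for the same map for $(W^t,G^t)$.
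\end{Definition}

\paragraph{\bf The mirror map.} Let $\omega_\alpha\bone_g$ be a basis vector, with $g=\e(\theta)$ and $h=\e(\alpha)$. It determines a partition $[N]=I\sqcup P\sqcup Q\sqcup L$, where
\begin{equation}\label{eq:sets}
P=\{j\mid 0<\alpha_j<1\},\quad Q=\{j\in S\mid\alpha_j=0\},\quad L=\{j\mid\alpha_j=1\}.
\end{equation}
We have $Q=\{l^-\mid l\in L\}$. Put $r=|Q|=|L|$ and $J=P\cup L$. The fixed space of $h$ is $\C^{I\cup Q\cup L}$. Let
\[
\iota:\C^{I\cup Q}\hookrightarrow (V^t)^h
\]
be the inclusion. On $\C^{I\cup Q}$, the polynomial $W^t$ restricts to $\sum_{i\in I}m_i^t$, which is an invertible polynomial in the variables $y_i$, $i\in I$. The vector $\theta$ is a label of its untwisted sector, with form $\omega^t_\theta=y^{E\theta}\bigwedge_{i\in I}dy_i/y_i$. By~\eqref{eq:derham} this form defines a class in $H^{|I|}(\C^{I\cup Q},\{\re W^t>0\})$. We set
\begin{equation}\label{eq:mir}
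\mir(\omega_\alpha\bone_g)=\epsilon\cdot\frac{D_I}{|G|}\cdot(\tpi)^r\,\iota_*(\omega^t_\theta)\,\bone_h,
\end{equation}
where $\iota_*$ is the Gysin map and $\epsilon=\pm1$. When $r=0$, this is a rational multiple of the monomial $\omega_\theta^t\bone_h$. The case $r>0$ is made explicit in Lemma~\ref{lem:explicit}.

\begin{Theorem}\label{thm:main}
Let $W$ be an invertible polynomial and let $G\subset G_W$ be any subgroup. There are signs $\epsilon$, depending only on $W$ and the partition $(I,P,Q,L)$, and an isomorphism of abelian groups
\[
\Phi:K^*(W^t,G^t)\longrightarrow K^{*+N}(W,G),
\]
such that $\mir\circ\,\Psi\circ\Phi=\Psi^t$. In particular, $\mir$ is an isomorphism which carries the Gamma lattice of $(W,G)$ onto that of $(W^t,G^t)$.
\end{Theorem}

\section{Periods of the standard basis}\label{sec:periods}

\paragraph{\bf Separating the monomials.} For $j\in[N]$ and an arbitrary subset $J\subset[N]$, put
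\[
F_j=\{x\in V\mid m_j(x)\notin\R_{\le0}\},\qquad F_J=\bigcap_{j\in J}F_j,\qquad F^J=\bigcup_{j\in J}F_j.
\]
We use the same symbols for their intersections with coordinate subspaces.

\begin{Lemma}\label{lem:replace}
In every coordinate subspace of $V$, the inclusion $\{\re W>0\}\subset F^{[N]}$ induces isomorphisms on $K_G^*$ and on cohomology.
\end{Lemma}

\begin{proof}
Filter both open sets by the orbits of $(\C^*)^N$. By the Thom isomorphism and the five lemma, it suffices to compare them inside a single orbit. Let $m_j$, $j\in J$, be the monomials which do not vanish on this orbit. If $J=\emptyset$, both sets are empty. Otherwise, since the rows of $E$ are independent, these monomials make the orbit a principal bundle over $(\C^*)^J$, on which $G$ acts through the structure group. The two sets are the preimages of
\[
\Big\{\re\sum z_j>0\Big\}\subset(\C^*)^J\setminus\R_{<0}^J .
\]
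So it is enough to show that this inclusion is a homotopy equivalence. Apply the argument map to $(\R/\Z)^J$. The first set maps onto the complement of the cube $[1/4,3/4]^J$, and the second onto the complement of its centre. Both sets are open and have convex fibres, so they are homotopy equivalent to their images. The inclusion of the images is a homotopy equivalence.
\end{proof}

Let $S(J)$ be the set of variables which occur in some $m_j$ with $j\in J$, and let $I(J)=S(J)^c$. The set $F_J$ is the product of $\C^{I(J)}$ with a principal bundle over the contractible space $(\C\setminus\R_{\le0})^J$. It therefore retracts equivariantly onto the compact abelian group
\[
A_J=\{x\in (S^1)^{S(J)}\mid m_j(x)=1\text{ for }j\in J\}.
\]
We write $\delta_J:H^*(A_J)\to H^{*+|J|}(V,F^J)$ for the iterated Mayer--Vietoris coboundary. The same symbol is used in equivariant $K$-theory and on fixed loci.

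\medskip
\paragraph{\bf The test cycles.} Let $C\subset\C^*$ be the Hankel contour. It comes from $+\infty$ to $1$ with argument $-2\pi$, goes once around the unit circle, and returns to $+\infty$ with argument $0$. For $s>0$ we have
\[
\int_Ce^{-z}z^s\,\frac{dz}{z}=\Gamma(s)\,(1-\e(-s)).
\]
Fix $g$ and a label $\alpha$, and use the notation~\eqref{eq:sets}. The monomials $m_j$, $j\in P$, involve only the variables in $P$. They define a covering $(\C^*)^P\to(\C^*)^P$ of degree $D_P$. Let $C_P$ be the lift of the parametrized cycle $\prod_{j\in P}C$ which is real and positive where all arguments are $0$. By~\eqref{eq:gamma},
\begin{equation}\label{eq:hankel}
\int_{C_P}\prod_{j\in P}e^{-m_j}m_j^{\alpha_j}\bigwedge_{j\in P}\frac{dx_j}{x_j}=\frac{1}{D_P\,\hG(h)}.
\end{equation}
For $l\in L$ and $k=l^-$, put
\[
\Delta_l=\{(x_k,x_l)\mid\ |x_k|=\min(|x_l|,1),\ m_l\geq0\}.
\]
This is a copy of $\C$ with coordinate $x_l$. Define
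\[
\tau_\alpha=C_P\times\prod_{l\in L}\Delta_l\subset V^g.
\]
The torus $\T=(S^1)^L$ acts on the pairs $(x_k,x_l)$ by $(s_l^{-a_l}x_k,s_lx_l)$. It preserves $\tau_\alpha$ and the $m_j$ with $j\in J$. The monomials $m_k$, $k\in Q$, define a homomorphism $\T\to(S^1)^Q$. Its kernel consists of the diagonal symmetries of $W_g$ which fix the variables in $P$. It is therefore an isogeny of degree $D_{Q\cup L}=D_S/D_P$.

\begin{Lemma}\label{lem:periods}
The cycle $\tau_\alpha$ is a relative cycle both for $\{\re W>0\}$ and for $F^J$, and $e^{-W}$ decays rapidly on it. If $\alpha'$ is a label of $g$ with $\e(\alpha')=h$, then
\[
\int_{\tau_\alpha}e^{-W}\omega_{\alpha'}=
\begin{cases}
\pm\dfrac{(\tpi)^r}{D_P\,\hG(h)}&\text{if }\alpha'=\alpha,\\[2mm]
0&\text{otherwise.}
\end{cases}
\]
\end{Lemma}

\begin{proof}
The function $\rho=\sum_{j\in J}|m_j|$ is proper on $\tau_\alpha$. Each $m_j$ with $j\in J$ is positive wherever $|m_j|>1$. Hence $\tau_\alpha$ lies in $F^J$ near infinity, and $\re\sum_{j\in J}m_j\ge\rho-2N$.

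For $k\in Q$ we have $|x_k|\le 1$. So $|m_k|\le|x_{k^-}|$, or $|m_k|\le1$ if $k$ starts a chain. If $k^-\in L$, then $|x_{k^-}|=O(\rho^{1/2})$. If $k^-\in P$, we expand repeatedly along the chain using
\[
\log|x_i|=(\log|m_i|-\log|x_{i^-}|)/a_i.
\]
All the $\log|m_i|$ which occur are non-negative, and their positive coefficients sum to at most $\frac12+\frac18+\cdots=\frac23$. So $m_k=O(\rho^{2/3})$ in every case. This proves the first assertion.

Now average the integrand over $\T$. The characters $m_k$, $k\in Q$, of $\T$ are independent. Hence $\exp(-\sum_{k\in Q}m_k)$ has average $1$, and its product with a non-constant monomial in these $m_k$ has average $0$. If $\alpha'\ne\alpha$, then by Lemma~\ref{lem:basis} the form $\omega_{\alpha'}$ is a $\T$-invariant form times such a monomial, and the integral vanishes. If $\alpha'=\alpha$, the integral becomes the product of~\eqref{eq:hankel} and the $r$ factors
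\[
\int_{\Delta_l}e^{-m_l}m_l\,\frac{dx_k}{x_k}\wedge\frac{dx_l}{x_l}=\int_{\Delta_l}e^{-m_l}\,dm_l\wedge\frac{dx_l}{x_l}=\pm\tpi.\qedhere
\]
\end{proof}

For our label we have $S(J)=S$. The function $x^\nu$ is locally constant on $A_J$, because a power of it is a monomial in the $m_j$, $j\in J$. So we obtain a closed form on $A_J$,
\[
\eta_\alpha=x^\nu\bigwedge_{k\in Q}\frac{d\arg m_k}{2\pi}.
\]
The group $G_W$ acts on it by the same character as on $\omega_\alpha$.

\begin{Lemma}\label{lem:eta}
We have $\langle\delta_J\eta_\alpha,\tau_\alpha\rangle=\pm\dfrac{D_S}{D_P}\prod_{j\in P}(1-\e(-\alpha_j))$.
\end{Lemma}

\begin{proof}
After truncation, $\tau_\alpha$ is a product of intervals indexed by $P$ and discs indexed by $L$. The boundary of the $j$-th factor maps into $F_j$. The iterated Mayer--Vietoris boundary of $\tau_\alpha$ is thus the product of these boundaries, which is an alternating sum of $2^{|P|}$ orbits of $\T$. The alternating sum of the phases of $x^\nu$ on these orbits is $\prod_{j\in P}(1-\e(-\alpha_j))$. The integral of $\bigwedge_{k}(d\arg m_k/2\pi)$ over each orbit is, up to a common sign, the degree $D_S/D_P$.
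\end{proof}

\paragraph{\bf The mirror map in monomials.} The same cycles, constructed for $W^t$, compute the Gysin map in~\eqref{eq:mir}. The labels $\beta$ of $h$ with $\e(\beta)=g$ are as follows. One of them is equal to $\theta$ on $I$, to $1$ on $Q$, and to $0$ on $P\cup L$. The others are obtained from it by exchanging $0$ and $1$ on loops contained in $Q\cup L$.

\begin{Lemma}\label{lem:explicit}
Summing over these labels, we have
\[
(\tpi)^r\,\iota_*(\omega_\theta^t)=\sum_\beta\pm\Big(\prod_{k\in Q,\ \beta_k=1}a_k\Big)\,\omega_\beta^t.
\]
In particular, $\mir$ has rational coefficients in the standard bases.
\end{Lemma}

\begin{proof}
The left hand side has character $\langle g,-\rangle$, so it is a combination of these $\omega^t_\beta$. We evaluate it on the cycle $\tau_\beta^t$, which is the product of the Hankel cycle $C_I^t$ with $r$ discs. Each disc involves exactly one variable $y_l$ with $l\in L$, and meets $\{y_l=0\}$ only at the origin. If the disc belongs to $m_k^t=y_k^{a_k}y_l$ with $k\in Q$, then $y_l$ has winding number $\pm a_k$ on its boundary. If it belongs to $m_l^t=y_l^{a_l}y_{l^+}$, the winding number is $\pm1$. So the value of $\iota_*(\omega^t_\theta)$ on $\tau_\beta^t$ is the product of these winding numbers and the value of $\omega_\theta^t$ on $C_I^t$. Now compare~\eqref{eq:hankel} with Lemma~\ref{lem:periods}, both applied to $W^t$.
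\end{proof}

\section{A Fourier transform in equivariant $K$-theory}\label{sec:fourier}

In this section we construct the isomorphism $\Phi$. Throughout, $J$ denotes an arbitrary subset of $[N]$.

\medskip
\paragraph{\bf Two cones.} Consider the closed semialgebraic cones
\begin{align*}
Z&=\{(x,t)\in V\times\R^N_{\ge0}\mid\ |x_i|=(E^\top t)_i\text{ for all }i,\ \ m_j(x)>0\text{ whenever }t_j>0\},\\
Y&=\{y\in V^t\mid m_i^t(y)\ge0\text{ for all }i\}.
\end{align*}
Let $Z_J\subset Z$ be the locus where $t_j>0$ exactly for $j\in J$. Let $Y_J\subset Y$ be the locus where $y_j=0$ exactly for $j\in J$. Then
\[
Z_J\cong A_J\times\R_{>0}^J,\qquad Y_J\cong B_J\times\R_{>0}^{J^c},
\]
where $B_J=\{y\in(S^1)^{J^c}\mid m_i^t(y)=1\text{ for }i\in I(J)\}$.

Put $Z^J=\bigcup_{J'\subset J}Z_{J'}$, a closed subcone of $Z$. The open sets $\{t_j>0\}$, $j\in J$, cover $Z^J\setminus\{0\}$, and the projection to $V$ maps them into the $F_j$. The intersection of those indexed by $J'\subset J$ retracts onto $Z_{J'}$, by shrinking the other $t_j$ while keeping the phases of $x$. So the projection from this intersection to $F_{J'}$ is an equivariant homotopy equivalence. By Mayer--Vietoris,
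\begin{equation}\label{eq:Z}
K^*_G(V,F^J)\cong K^*_G(Z^J,Z^J\setminus\{0\})=K^*_{G,c}(Z^J),
\end{equation}
where the subscript $c$ denotes compact supports. These isomorphisms commute with restriction to smaller $J$. Under them, extension by zero from the open stratum $Z_J$ corresponds to $\pm\delta_J$. By Lemma~\ref{lem:replace}, we obtain $K^*(W,G)\cong K^*_{G,c}(Z)$.

For the other side, let $q$ be the solution of $E^\top q=(1,\dots,1)^\top$, and put $\sigma=\e(-q/2)$. Multiplication by $\sigma$ changes the sign of every $m_i^t$. Lemma~\ref{lem:replace} and Alexander duality give
\begin{equation}\label{eq:Y}
K^*(W^t,G^t)\cong K^*_{G^t}(V^t,V^t\setminus \sigma Y)\cong K_{*}^{G^t}(Y),
\end{equation}
where the last group is locally finite equivariant $K$-homology. The same holds in each subspace $\C^{J^c}$, and Gysin maps correspond to push-forward. For a class $\xi\in K^*_{G^t}(\C^{J^c},\{\re W^t>0\})$, we write
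\[
\xi_J\in K_*^{G^t}(Y_J)\cong K^*_{G^t}(B_J)
\]
for its restriction to the open stratum of $Y\cap\C^{J^c}$. Equivalently, we restrict $\xi$ to $(\C^*)^{J^c}$ and apply the Thom isomorphism for $\sigma Y_J$. All tangent and normal bundles here have translation invariant framings, and we use these as $K$-orientations.

\medskip
\paragraph{\bf The Poincar\'e bundle.} Let $\Omega\subset Z\times Y$ be the open set where $t_j+|y_j|>0$ for all $j$. It is the union of the $Z_{J'}\times Y_J$ with $J\subset J'$. Over a point of $\Omega$, choose angles $\vartheta,\varphi\in\R^N$ with $x_i=|x_i|\e(\vartheta_i)$ and $y_j=|y_j|\e(\varphi_j)$. We note two facts.
\begin{itemize}
\item[--] If $y_j=0$, then $t_j>0$. So $m_j(x)>0$ and $(E\vartheta)_j\in\Z$.
\item[--] If $x_i=0$, then $t_j=0$, and hence $y_j\neq0$, whenever $E_{ji}\neq0$. So $m_i^t(y)>0$ and $(E^\top\varphi)_i\in\Z$.
\end{itemize}
Define the fibre of $\cP$ to be the set of triples $(\vartheta,\varphi,v)$, with $v\in\C$, modulo the relations
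\begin{align}
(\vartheta,\varphi,v)&\sim(\vartheta+\lambda,\ \varphi+\mu,\ \e(\mu^\top E\vartheta)\,v)&&(\lambda,\mu\in\Z^N),\label{eq:P1}\\
(\vartheta,\varphi,v)&\sim(\vartheta+se_i,\ \varphi,\ \e(s(E^\top\varphi)_i)\,v)&&(s\in\R,\ x_i=0),\label{eq:P2}\\
(\vartheta,\varphi,v)&\sim(\vartheta,\ \varphi+se_j,\ v)&&(s\in\R,\ y_j=0).\label{eq:P3}
\end{align}
Here $e_i$ denotes a coordinate vector. By the two facts, these operations commute, and the last two agree with the first for $s\in\Z$. So each fibre is a line.

To trivialize $\cP$ near a point, let $I_0$ and $J_0$ index the vanishing coordinates of $x$ and $y$ at that point. Choose the remaining angles continuously. For $i\in I_0$, the number $n_i=(E^\top\varphi)_i$ is a constant integer near the point. Then $v=\e(\sum_{i\in I_0}n_i\vartheta_i)$ is a well-defined non-vanishing local section. The ratio of two such sections is locally a monomial in the phases of non-vanishing $x_i$. Thus $\cP$ is a line bundle on $\Omega$.

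Formula~\eqref{eq:P1}, with $\e(\lambda)\in G_W$ or $\e(\mu)\in G_{W^t}$, lifts the actions of both groups to $\cP$. The two lifts commute up to the pairing $\langle-,-\rangle$. In particular $\cP$ is $G\times G^t$-equivariant. If $\lambda$ is supported in $I(J)$ and $\mu$ is supported in $J$, then $(\e(\lambda),\e(\mu))$ fixes $A_J\times B_J$ pointwise. By~\eqref{eq:P2} and~\eqref{eq:P3}, it acts on the fibres of $\cP$ there by
\begin{equation}\label{eq:trace}
\e\big(\mu^\top E\vartheta-\varphi^\top E\lambda\big).
\end{equation}

\begin{Lemma}\label{lem:Tduality}
Let $p:A_J\times B_J\to A_J$ be the projection. The map
\[
\Phi_J:K^*_{G^t}(B_J)\to K^*_G(A_J),\qquad \zeta\mapsto \big(p_*(\cP\otimes\zeta)\big)^{G^t},
\]
is an isomorphism.
\end{Lemma}

\begin{proof}
Write $I=I(J)$. The lattices $M=\e^{-1}(G)$ and $M'=\e^{-1}(G^t)$ are dual under $\mu^\top E\lambda$. Consider the mutually dual complexes
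\[
\Z^I\to M\xrightarrow{\ \lambda\mapsto(E\lambda)_J\ }\Z^J,\qquad \Z^J\to M'\xrightarrow{\ \mu\mapsto(E^\top\mu)_I\ }\Z^I.
\]
In each, the first map is an inclusion and the second has finite cokernel.

Tensor the first complex with $\R/\Z$. The orbifold $[A_J/G]$ is then the quotient of the kernel of the second map by the torus $(\R/\Z)^I$. Indeed, both are the quotient of $\{x\in(S^1)^N\mid m_j(x)=1,\ j\in J\}$ by $G\times(S^1)^I$, and each of these two factors acts freely. The second complex describes $[B_J/G^t]$ in the same way. Relations~\eqref{eq:P1}--\eqref{eq:P3} describe $\cP$ in terms of the two complexes and their pairing alone.

By Smith normal form, the first complex is a direct sum of complexes of the types
\[
\Z\xrightarrow{n}\Z\to0,\qquad 0\to\Z\to0,\qquad 0\to\Z\xrightarrow{n}\Z\qquad(n\geq1).
\]
So our pair of orbifolds is a product of pairs $(B\mu_n,\Z/n)$, $(S^1,S^1)$ and $(\Z/n,B\mu_n)$, and $\cP$ is the product of their Poincar\'e bundles. In the first and third cases, the transform matches the points of $\Z/n$ with the characters of $\mu_n$. In the second, $\cP$ has degree $\pm1$, and the transform exchanges the generators of $K^0(S^1)$ and $K^1(S^1)$. All these groups are free, so the K\"unneth theorem finishes the proof.
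\end{proof}

\paragraph{\bf The transform.} The map $b=(t_j+|y_j|)_j:\Omega\to\R_{>0}^N$ is proper. Let $u$ be the Bott generator of $K^N_c(\R^N_{>0})$. Extension by zero gives a class
\[
\kappa=\cP\cdot b^*u\in K^N_{G\times G^t,c}(Z\times Y).
\]
Taking the slant product with $\kappa$, followed by $G^t$-invariants, defines a map $K_*^{G^t}(Y)\to K^{*+N}_{G,c}(Z)$. Through~\eqref{eq:Z} and~\eqref{eq:Y}, this is our map
\[
\Phi:K^*(W^t,G^t)\to K^{*+N}(W,G).
\]

\begin{Proposition}\label{prop:Phi}
The map $\Phi$ has the following properties.
\begin{itemize}
\item[(a)] It is an isomorphism.
\item[(b)] Let $\xi\in K^*_{G^t}(\C^{J^c},\{\re W^t>0\})$, and let $\bar\iota:\C^{J^c}\to V^t$ be the inclusion. The restriction of $\Phi(\bar\iota_*\xi)$ to $(V,F^{J'})$ vanishes if $J\not\subset J'$. For $J'=J$ it equals $\pm\delta_J\Phi_J(\xi_J)$.
\item[(c)] If a complexified class lies in one sector and is an eigenvector of $G_{W^t}$, then its image lies in one sector and is an eigenvector of $G_W$.
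\end{itemize}
\end{Proposition}

\begin{proof}
Let $\cJ$ be a family of subsets of $[N]$ which is closed under passing to larger sets. Then $Y_\cJ=\bigcup_{J\in\cJ}Y_J$ is closed and $Z_\cJ=\bigcup_{J\in\cJ}Z_J$ is open. The set $\Omega\cap(Z\times Y_\cJ)$ lies in $Z_\cJ\times Y_\cJ$. Hence $\kappa$ also defines maps $K_*^{G^t}(Y_\cJ)\to K^*_{G,c}(Z_\cJ)$, compatible with inclusions of families.

Let $J$ be minimal in $\cJ$, and put $\cJ'=\cJ\setminus\{J\}$. The support of $\kappa$ misses the closed subset $Z_J\times Y_{\cJ'}$ of $Z_\cJ\times Y_\cJ$. The slant product therefore gives a map of long exact sequences, commuting up to sign:
\[
\begin{array}{ccccccc}
\cdots\to&K_*^{G^t}(Y_{\cJ'})&\to&K_*^{G^t}(Y_\cJ)&\to&K_*^{G^t}(Y_J)&\to\cdots\\
&\downarrow&&\downarrow&&\downarrow&\\
\cdots\to&K^*_{G,c}(Z_{\cJ'})&\to&K^*_{G,c}(Z_\cJ)&\to&K^*_{G,c}(Z_J)&\to\cdots
\end{array}
\]
On $Z_J\times Y_J\cong A_J\times B_J\times\R^N_{>0}$, the map $b$ is the projection to the last factor. So the right vertical arrow is $\pm\Phi_J$. Part (a) now follows from Lemma~\ref{lem:Tduality}, the five lemma, and induction on the size of $\cJ$.

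For (b), let $\cJ$ consist of the sets which contain $J$, so that $Y_\cJ=Y\cap\C^{J^c}$. The class $\Phi(\bar\iota_*\xi)$ is then extended by zero from $Z_\cJ$. This open set misses $Z^{J'}$ if $J\not\subset J'$, and it meets $Z^J$ in $Z_J$. The claim follows from the diagram and~\eqref{eq:Z}.

For (c), recall that the lifts of $G_W$ and $G_{W^t}$ to $\cP$ commute up to the pairing. Translating $\kappa$ by $\gamma\in G_W$ therefore tensors it with the character $\langle\gamma,-\rangle^{\pm1}$ of $G^t$. Translating it by $\gamma'\in G_{W^t}$ tensors it with the character $\langle-,\gamma'\rangle^{\pm1}$ of $G$, and every character of $G$ arises in this way. Thus $\Phi$ exchanges translations with tensoring by characters. A complexified class lies in one sector exactly when it is an eigenvector for tensoring with every character.
\end{proof}

\section{Comparison of the lattices}\label{sec:comparison}

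\paragraph{\bf Proof of Theorem~\ref{thm:main}.} Fix a basis vector $\omega_\alpha\bone_g$ of $\cH(W,G)$, with $g=\e(\theta)\in G$ and $h=\e(\alpha)\in G^t$. We return to the notation~\eqref{eq:sets}, so that $J=P\cup L$, $J^c=I\cup Q$ and $I(J)=I$.

The class $\omega_\theta^t$ on $\C^{J^c}$ is $G^t$-invariant because $g\in G$, and $h$ acts trivially on $\C^{J^c}$. So there is a unique class $\xi\in K^*_{G^t}(\C^{J^c},\{\re W^t>0\})\otimes\C$ with
\[
\ch_h\xi=\omega^t_\theta,\qquad \ch_{h'}\xi=0\quad(h'\ne h).
\]
We compute both sides of the theorem on $\zeta=\bar\iota_*\xi$. Put $\Pi=\prod_{j\in P}(1-\e(-\alpha_j))$.

\smallskip
{\bf (i) The class $\Psi^t(\zeta)$.} The normal bundle of $\bar\iota$ is the representation $\C^{P\cup L}$. The element $h$ acts by $\e(\alpha_j)\neq1$ in the directions $j\in P$, and trivially in the directions $L$. The character of its Thom class is thus $\Pi$ times the cohomological Thom class of $\iota$. Hence
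\begin{equation}\label{eq:Aside}
\Psi^t(\zeta)=\hG(h)\,\Pi\cdot\iota_*(\omega^t_\theta)\,\bone_h.
\end{equation}

{\bf (ii) Restriction to the open stratum.} The group $B_J$ is the product of $(S^1)^Q$ with a finite group of order $D_I$. The degree of $\omega_\theta^t$ equals the codimension $|I|$ of $\sigma Y_J$ in $(\C^*)^{J^c}$. So $\ch_h(\xi_J)$ is a locally constant function on $B_J$.

The contour $C$ crosses the negative real axis exactly once, at argument $-\pi$. Hence the translate of $C_I^t\times\{1\}$ by $\e(\varphi)\in B_J$ meets $\sigma Y_J$ transversally in the single point $\sigma\e(\varphi)$. Evaluating $\omega_\theta^t$ on this translate by~\eqref{eq:hankel}, we get
\[
\ch_h(\xi_J)=\pm\frac{\e(\varphi^\top E\theta)}{D_I\,\hG(g)}.
\]
The other components $\ch_{h'}(\xi_J)$ vanish.

\smallskip
{\bf (iii) The transform on this stratum.} By~\eqref{eq:trace}, the element $(g,h)$ acts on $\cP$ over $A_J\times B_J$ by $x^\nu\e(-\varphi^\top E\theta)$. By~\eqref{eq:P1}, on each component $\cP$ is pulled back from the Poincar\'e bundle of $(S^1)^Q\times(S^1)^Q$ under $(m_k,y_k)_{k\in Q}$. Therefore
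\[
\ch_{(g,h)}\cP=x^\nu\,\e(-\varphi^\top E\theta)\,\exp\Big(\pm\sum_{k\in Q}d\varphi_k\wedge\frac{d\arg m_k}{2\pi}\Big).
\]
Since $B_J$ is invariantly framed, $p_*$ corresponds to integration along $B_J$. Taking $G^t$-invariants averages over the sectors. Each of the $D_I$ components of $B_J$ contributes equally, and we obtain
\begin{equation}\label{eq:stratum}
\ch_g\Phi_J(\xi_J)=\frac1{|G^t|}\int_{B_J}\ch_h(\xi_J)\,\ch_{(g,h)}\cP=\pm\frac{\eta_\alpha}{|G^t|\,\hG(g)}.
\end{equation}

{\bf (iv) The class $\Psi\Phi(\zeta)$.} By Proposition~\ref{prop:Phi}(b), the restriction of $\ch_g\Phi(\zeta)$ to $(V^g,F^J)$ is obtained by applying $\pm\delta_J$ to~\eqref{eq:stratum}. Lemma~\ref{lem:eta} gives
\begin{equation}\label{eq:value}
\langle\ch_g\Phi(\zeta),\tau_\alpha\rangle=\pm\frac{D_S\,\Pi}{D_P\,|G^t|\,\hG(g)}\neq0.
\end{equation}
By Proposition~\ref{prop:Phi}(c), the class $\Phi(\zeta)$ lies in a single sector and has a single character. The non-zero restriction just computed shows that the sector is $g$ and the character is that of $\omega_\alpha$. So $\ch_g\Phi(\zeta)$ is a combination of the $\omega_{\alpha'}$ with $\e(\alpha')=h$.

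If $\alpha'\ne\alpha$ is such a label, then its support $J'$ has the same size as $J$ and differs from it. By Proposition~\ref{prop:Phi}(b), $\ch_g\Phi(\zeta)$ vanishes on $\tau_{\alpha'}$. Lemma~\ref{lem:periods} now shows that only $\omega_\alpha$ occurs. Comparing~\eqref{eq:value} with the period of $\omega_\alpha$, we find
\begin{equation}\label{eq:Bside}
\Psi\Phi(\zeta)=\epsilon\cdot\hG(h)\,\Pi\cdot\frac{D_S}{|G^t|\,(\tpi)^r}\;\omega_\alpha\bone_g.
\end{equation}
Here $\epsilon$ is the product of the orientation signs above, which depends only on $W$ and the partition. We use this sign in~\eqref{eq:mir}.

Since $|G|\,|G^t|=D_SD_I$, Equations~\eqref{eq:mir}, \eqref{eq:Aside} and~\eqref{eq:Bside} give $\mir\Psi\Phi(\zeta)=\Psi^t(\zeta)$. As $(g,\alpha)$ varies, the vectors~\eqref{eq:Bside} form a basis of $\cH(W,G)$. By Proposition~\ref{prop:Phi}(a), the map $\Psi\Phi$ is an isomorphism after tensoring with $\C$. So the classes $\zeta$ form a basis of $K^*(W^t,G^t)\otimes\C$, and $\mir\circ\,\Psi\circ\Phi=\Psi^t$. Since $\Phi$ is an isomorphism over $\Z$, the map $\mir$ identifies the two lattices. Both lattices have full rank, so $\mir$ is an isomorphism. \qed

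\medskip
\paragraph{\bf The Milnor lattice.} We now take $G$ to be trivial, so that $G^t=G_{W^t}$ and $I=\emptyset$. The mirror map sends $\omega_\alpha$ to $\pm\bone_h$ when the sector $h=\e(\alpha)$ is narrow. In general it sends $\omega_\alpha$ to $\pm(\tpi)^r$ times the class of the subspace $\C^Q\subset(V^t)^h$.

\begin{Corollary}\label{cor:milnor}
Let $W$ be any invertible polynomial. Under the mirror map, the lattice
\[
H^N(\C^N,\{\re W>0\};\Z)\subset\Jac(W)\,dx
\]
of forms with integral periods is identified with the Gamma lattice $\Psi^t\big(K^0(W^t,G_{W^t})\big)$.
\end{Corollary}

\begin{proof}
By Milnor's theorem, the cofibre of the inclusion $\{\re W>0\}\subset\C^N$ is a bouquet of $N$-spheres. So the Chern character identifies $K^N(W,\{1\})$ with its integral cohomology, and $K^{N+1}(W,\{1\})=0$. Since $\hG(1)=1$, the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\paragraph{\bf Two examples.} For $W=x^a$, the labels are $k/a$ with $0<k<a$. The integral of $e^{-W}\omega_{k/a}$ over the ray $\e(j/a)\R_{\ge0}$ is $\e(jk/a)\Gamma(k/a)/a$. The integral class given by the indicator function of the positive ray is therefore $\sum_k\omega_{k/a}/\Gamma(k/a)$. On the mirror side, the Thom class of the origin has $\Psi^t=\sum_k\bone_{\e(k/a)}/\Gamma(k/a)$ by~\eqref{eq:gamma}. The two classes correspond, as the corollary predicts.

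For a loop of odd length, such as the Klein quartic $x_3x_1^3+x_1x_2^3+x_2x_3^3$, every label lies in $(0,1)^N$, and all the signs $\epsilon$ agree. The corollary then says that $\sum_\alpha c_\alpha\omega_\alpha$ has integral periods if and only if there is a class $\zeta\in K^0(W^t,G_{W^t})$ such that
\[
c_\alpha=\operatorname{Tr}\big(\e(\alpha),\,\zeta|_0\big)\prod_{j=1}^N\frac{\e(\alpha_j/2)\,\Gamma(1-\alpha_j)}{\tpi}\qquad\text{for all }\alpha.
\]

\end{document}
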